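\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\textrm{GeV}}
\newcommand{\OPE}{\mathrm{OPE}}

\begin{document}

\title{Nucleon spin sum rules at all momentum transfers\\ without a matching point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Gerasimov-Drell-Hearn (GDH) integral is constrained by its value at $Q^2=0$, by the operator product expansion (OPE), and by analyticity in $Q^2$ with a mass gap. Existing all-$Q^2$ models give up at least one of these constraints. We construct an explicit representation that satisfies all three. It reproduces the GDH value and any number of derivatives at $Q^2=0$, changes no logarithm or power of the OPE, and converges on the whole cut plane as derivatives are added. It has the smallest norm on the cut among its competitors, and we give sharp error bounds. The cut is shown to start no lower than $4m_\pi^2-m_\pi^4/M^2$ to all orders of pion-nucleon perturbation theory, and this bound is attained. We also solve the earlier polynomial matching at large order: its matching point grows linearly with the number of derivatives. The lowest approximation is elementary and is compared with Jefferson Lab data.
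\end{abstract}

\maketitle

\section{Introduction}

The lowest moment $\Gamma_1(Q^2)$ of the spin structure function $g_1$ is governed by the OPE at large $Q^2$ and by the GDH sum rule \cite{GDH} at $Q^2=0$. Jefferson Lab measurements now cover the transition between these limits down to a few hundredths of a $\GeV^2$ \cite{Fersch,Deur,Ruth}.

Pasechnik, Soffer and Teryaev \cite{PST}, extending Ref.~\cite{ST}, described the transition by replacing the OPE with its Taylor polynomial below a point $Q_0^2$ fixed by the GDH value. Using analytic perturbation theory (APT) \cite{APT}, they lowered this point to $0.3\,\GeV^2$. The resulting function is defined piecewise and has no dispersion relation in $Q^2$. The same is true of the matched curves of Ref.~\cite{ACKS}.

The most recent description, by Gabdrakhmanov {\it et al.} \cite{Gab}, uses one formula for the Bjorken sum at all $Q^2$:
\begin{equation}\label{gab}
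\Gamma_1^{p-n}=\frac{g_A}{6}\left[1-\frac{Q^2D(Q^2)}{Q^2+M_*^2}\right]
+\frac{\hat\mu_4M_*^2}{Q^2+M_*^2}+\frac{\hat\mu_6M_*^4}{(Q^2+M_*^2)^2},
\end{equation}
where $D$ is the APT radiative correction. It has the GDH slope and fits the low-$Q^2$ data well. However, $D(Q^2)-D(0)\sim1/\ln Q^2$, so the GDH integral has a branch point and an infinite derivative at $Q^2=0$. That derivative is in fact finite and is related to nucleon polarizabilities \cite{PV}. Also, $\hat\mu_{4,6}$ are used up by the conditions at $Q^2=0$, so the higher twists cannot be prescribed independently. The holographic coupling \cite{LFH}, which also supplies the infrared behavior in Ref.~\cite{AC}, gives about three times the GDH slope \cite{Deur}. Vector dominance models \cite{BI} have a gap but lack the QCD logarithms.

Our goal is to impose the exact constraints together. We first locate the cut in $Q^2$. We then find the large-order limit of the polynomial matching, which turns out to be a cutoff on a Laplace transform. Making such a cutoff in the variable suited to the cut gives, to our knowledge, the first convergent expansion of the GDH integral whose every truncation has the GDH value, the gap and the unmodified OPE.

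Several of the tools are borrowed. Expansions in a conformal variable are standard for form factors \cite{HP}. Exponential modifications of the coupling that preserve the OPE were proposed in Ref.~\cite{CV}, and terms of the form $e^{-RQ}$ are familiar from duality violation \cite{Shifman}. The Laplace amplitude used below, and its local uniqueness, are modeled on Simon's $A$-function in inverse spectral theory \cite{Simon}.

\section{Formalism}

\subsection{OPE regime}

We exclude the elastic contribution from $\Gamma_1=\int dx\,g_1$ and work with
\begin{equation}\label{J}
J(Q^2)=\frac{\Gamma_1(Q^2)}{Q^2}=\frac{I_1(Q^2)}{2M^2},\qquad
J(0)=G=-\frac{\mu_A^2}{8M^2},
\end{equation}
where $M$ and $\mu_A$ are the nucleon mass and anomalous magnetic moment. Numerically, $G^p=-0.456\,\GeV^{-2}$ and $G^{p-n}=0.0618\,\GeV^{-2}$. The short-distance input is a truncated twist series,
\begin{equation}\label{ope}
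J_{\OPE}(Q^2)=\sum_{i=1}^{n}\frac{\mu_{2i}(Q^2)}{Q^{2i}},\qquad
\mu_2^{p,n}=\frac1{12}\Big(\pm a_3+\frac{a_8}{3}\Big)E_{NS}+\frac{a_0}{9}E_S .
\end{equation}
Here $a_{0,3,8}$ are the axial charges and $E_{S},E_{NS}$ are the Wilson coefficients.

We use only the following property of Eq.~(\ref{ope}). For some $\Lambda_*$, it is analytic and $O(1/|Q^2|)$ in the region $|Q^2|>\Lambda_*^2$, $|\arg Q^2|<\pi$, and it is real for positive $Q^2$. This holds at any loop order with a fixed number of flavors, both in conventional perturbation theory (PT) and in APT. Landau singularities are allowed.

\subsection{Low-$Q^2$ regime and the position of the cut}\label{sec:cut}

Moments of structure functions are known to be analytic in $Q^2$ off the negative axis \cite{Wetzel}. We need to know where the cut begins. Consider a Lorentz-, parity- and gauge-invariant theory of pions of mass $m$ and nucleons of mass $M>m$. Its local vertices are arbitrary but conserve baryon number, and the masses are renormalized on shell. We show that, at every loop order, $J$ is analytic in
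\begin{equation}\label{dom}
{\cal D}=\mathbb C\setminus(-\infty,-\kappa^2],\qquad
\kappa^2=4m^2-\frac{m^4}{M^2}\simeq0.0775\,\GeV^2 .
\end{equation}
The argument uses Euclidean momentum routings in the manner of Nambu and Symanzik \cite{Nambu,Sym}.

Let $p$ and $q$ be the nucleon and photon momenta, and take $p\cdot q=0$. In the nucleon rest frame, the spin-dependent part of the forward Compton amplitude $T^{0j}$ is proportional to $({\bf q}\times{\bf s})^jS_1(0,Q^2)$. The dispersion relation in energy that underlies the GDH sum rule gives \cite{JO}
\begin{equation}\label{S1}
S_1(0,Q^2)\propto I_1(Q^2)+\frac{M^2}{Q^2}F_1(Q^2)G_M(Q^2).
\end{equation}
The form factors are analytic except for $Q^2\le-4m^2$ \cite{Nambu}, so it is enough to study $S_1$.

Split an amputated graph into one-particle irreducible blocks. A line joining two blocks carries momentum $0$, $\pm q$ or $p\pm q$. The first case gives a constant. The second is a photon-pion transition and vanishes by parity. The third is a nucleon propagator, singular only at $Q^2=0$.

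Within a block, $p$ enters at one vertex and leaves at one vertex, together with a unit of baryon number. The momentum $q$ likewise has one entry and one exit vertex. If either momentum does not traverse the block, its term below is absent. With Feynman parameters $\alpha_l\ge0$, $\sum\alpha_l=1$, the denominator of the block is
\begin{equation}\label{V}
V=\sum_l\alpha_lm_l^2-M^2{\cal R}_p+Q^2{\cal R}_q .
\end{equation}
The mixed term is absent because $p\cdot q=0$. Each ${\cal R}$ is the effective resistance between the corresponding pair of vertices, with $\alpha_l$ as the resistance of line $l$ \cite{Sym}. It equals the minimum of $\sum\alpha_lj_l^2$ over unit flows $j_l$ between that pair.

Put $\delta=m^2/2M$. Give each pion line the capacity $C_l=\delta$ and each nucleon line the capacity $C_l=M-\delta\ge\delta$. In both cases
\begin{equation}
C_l^2=m_l^2-\kappa^2/4 .
\end{equation}
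A cut separating the two $p$ vertices contains a nucleon line, by baryon number conservation. By irreducibility it contains at least one more line. Its capacity is therefore at least $M$. The max-flow min-cut theorem \cite{FF} provides a flow of strength $M$ within the capacities, and hence
\begin{equation}
M^2{\cal R}_p\le\sum_l\alpha_lC_l^2=\sum_l\alpha_lm_l^2-\kappa^2/4 .
\end{equation}
Every cut separating the two $q$ vertices also has at least two lines. Thus there is a unit flow with $|j_l|\le1/2$, and ${\cal R}_q\le1/4$. We have obtained
\begin{equation}\label{Vbound}
V=V_0+Q^2{\cal R}_q,\qquad V_0\ge\kappa^2/4,\qquad 0\le{\cal R}_q\le1/4 .
\end{equation}

On each compact subset of ${\cal D}$, $V$ is bounded away from zero uniformly on the closed parameter simplex. Polynomial numerators and ultraviolet subtractions do not affect the resulting analyticity in $Q^2$. Only a possible pole at $Q^2=0$ remains, and the low-energy theorem \cite{Low} makes $I_1$ finite there. This proves Eq.~(\ref{dom}).

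The bound is attained. Take the neutron at one loop with pseudoscalar coupling, and the box graph with the current $J^0$ on the $\pi^-$ and $J^j$ on the proton. Let $\xi$ be the sum of the two proton parameters, and $y$ the sum of the parameters of the two lines carrying $q$. Then
\begin{equation}\label{box}
V=M^2(\xi-\delta/M)^2+\kappa^2/4+y(1-y)Q^2 .
\end{equation}
At $Q^2=-\kappa^2$ this has a nondegenerate quadratic zero at $\xi=\delta/M$, $y=1/2$, inside the integration region. The integral of $V^{-2}$ therefore has a pole.

At this zero the pion energy is $\delta$ and the proton momenta are $p_{1,2}=(M-\delta,\pm{\bf q}/2)$. The numerator is proportional to
\begin{equation}
2\delta\;\bar u\gamma_5(p_2\!\cdot\!\gamma+M)\gamma^j(p_1\!\cdot\!\gamma+M)\gamma_5u
=-\delta^2\,\bar u\,[\gamma^j,{\boldsymbol\gamma}\cdot{\bf q}]\,u ,
\end{equation}
which is a nonzero multiple of $({\bf q}\times{\bf s})^j$. No other contribution cancels the pole:
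\begin{itemize}
\item Triangles, and terms with loop momenta in the numerator, contain at most $V^{-1}$ and give at most a logarithm.
\item The box with both currents on the pion is spin independent.
\item The box with both currents on the proton has $y\le\xi$ and misses the zero.
\item In the box with the currents interchanged, the spatial pion current vanishes at the zero.
\end{itemize}

Thus already at one loop the Taylor series of $I_1^n$ in $Q^2$ has radius of convergence $\kappa^2$. The same mass combination is known from the second sheet of the nucleon form factors and from finite-volume mass shifts \cite{Frazer}. Here it appears on the physical sheet. As is usual, we assume that the domain found order by order also holds for the full QCD amplitude.

\section{Interpolation without a matching point}

\subsection{Polynomial matching at large order}

References \cite{PST,ST} apply the matching to $f=2M^2J_{\OPE}+I_2$, where $I_2$ is given by form factors through the Burkhardt-Cottingham sum rule \cite{BC}. Below $Q_0^2$, $f$ is replaced by its Taylor polynomial $P_N$ of degree $N$ at $Q_0^2$. The point $Q_0^2$ is fixed by $P_N(0)=I_T(0)=I_1(0)+I_2(0)$.

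With rational form factors such as dipoles, $f$ has a Borel transform \cite{SVZ}:
\begin{equation}
f(Q^2)=\int_0^\infty d\tau\,e^{-\tau Q^2}\hat f(\tau),\qquad
|\hat f(\tau)|\le Ce^{c\tau},\qquad Q^2>c .
\end{equation}
Define $\Phi(Q^2;T)=\int_0^Td\tau\,e^{-\tau Q^2}\hat f(\tau)$. Let $X$ be a random variable with density $X^Ne^{-X}/N!$, so that the probability of $X>y$ is $e^{-y}\sum_{k\le N}y^k/k!$. For $Q_0^2>c$ and $0\le Q^2<Q_0^2$, differentiation under the integral and an exchange of integrations give the exact formula
\begin{equation}\label{PN}
P_N(Q^2)=\int_0^\infty d\tau\,\hat f(\tau)\,e^{-\tau Q_0^2}
\sum_{k=0}^N\frac{[\tau(Q_0^2-Q^2)]^k}{k!}
=\left\langle\Phi\Big(Q^2;\frac{X}{Q_0^2-Q^2}\Big)\right\rangle .
\end{equation}

Now set $Q_0^2=(N+1)/T$. The ratio $X/(N+1)$ has mean $1$ and variance $1/(N+1)$. The mean square of $\Phi$ stays bounded as $N\to\infty$, because
\[
\big\langle e^{2cX/(Q_0^2-Q^2)}\big\rangle=\big[1-2c/(Q_0^2-Q^2)\big]^{-N-1}.
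\]
Hence $P_N(Q^2)\to\Phi(Q^2;T)$, locally uniformly in $T>0$. By the intermediate value theorem, every isolated point $T_0>0$ at which $\Phi(0;T)-I_T(0)$ changes sign produces solutions of the matching condition with
\begin{equation}\label{law}
\frac{Q_0^2}{N+1}\to\frac1{T_0},\qquad
P_N(Q^2)\to\int_0^{T_0}d\tau\,e^{-\tau Q^2}\hat f(\tau).
\end{equation}

In APT with constant higher-twist coefficients, no sequence of solutions can grow more slowly. The leading twist and $I_2$ contribute bounded terms to $\hat f$. The last higher twist, $\propto\mu_{2n}\tau^{n-1}$, then drives $\Phi(0;T)$ to $+\infty$ or $-\infty$. If $Q_0^2/N\to0$ along a subsequence, then $X/Q_0^2\to\infty$ in probability. Equation~(\ref{PN}) would give $|P_N(0)|\to\infty$, contrary to the matching condition.

The PT values reported in Ref.~\cite{PST} already follow Eq.~(\ref{law}). For the proton, $Q_0^2=1.0$ and $1.4\,\GeV^2$ at $N=4$ and $6$, so that $Q_0^2/(N+1)=0.20\,\GeV^2$ both times. For the Bjorken sum the two ratios are $0.22$ and $0.21\,\GeV^2$. Thus $Q_0^2$ by itself does not measure the range of validity of perturbation theory.

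The limit (\ref{law}) has no matching point, but it grows exponentially at timelike momenta and has no dispersion relation. This defect is removed by making the cutoff in a different variable.

\subsection{A convergent representation}

Introduce
\begin{equation}
w=\sqrt{Q^2+\kappa^2},\qquad z=\frac{w-\kappa}{w+\kappa}=\frac{Q^2}{(w+\kappa)^2}.
\end{equation}
These map ${\cal D}$ onto the half-plane ${\rm Re}\,w>0$ and the disk $|z|<1$. For $c>\sqrt{\kappa^2+\Lambda_*^2}$, the OPE is analytic and $O(|w|^{-2})$ in ${\rm Re}\,w\ge c$. Therefore
\begin{equation}\label{h}
h(r)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}dw\,e^{wr}J_{\OPE}(w^2-\kappa^2)
\end{equation}
converges absolutely. It is real and continuous, $|h(r)|\le Ce^{cr}$, and $J_{\OPE}=\int_0^\infty dr\,e^{-wr}h(r)$ for ${\rm Re}\,w>c$. The infrared singularities of the OPE appear only through the growth of $h$ at large $r$.

Choose any length $R>0$ and define
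\begin{equation}\label{main}
\boxed{\;J_{R,N}(Q^2)=T_R(w)+\frac{e^{-Rw}}{w+\kappa}\sum_{k=0}^Nc_kz^k,\qquad
T_R(w)=\int_0^Rdr\,e^{-wr}h(r).\;}
\end{equation}
The $c_k$ are the Taylor coefficients at $z=0$ of
\begin{equation}\label{Psi}
\Psi(z)=(w+\kappa)\,e^{Rw}\,\big[J(Q^2)-T_R(w)\big].
\end{equation}
Thus $c_k$ is determined by $J(0),\dots,J^{(k)}(0)$, which can be taken from chiral perturbation theory \cite{ChPT} or from data. For $N=0$ only the GDH value is needed:
\begin{equation}\label{N0}
J_{R,0}=T_R(w)+\Delta_R\,\frac{2\kappa}{w+\kappa}\,e^{-R(w-\kappa)},\qquad
\Delta_R=G-T_R(\kappa).
\end{equation}

To compare functions on the cut, we use the Hardy space $H^2$ of the half-plane ${\rm Re}\,w>0$, with norm
\begin{equation}
\|F\|^2=\frac1{2\pi}\int_{\kappa^2}^\infty\frac{ds}{\sqrt{s-\kappa^2}}\,|F(-s+i0)|^2 .
\end{equation}
All functions are taken real for $Q^2\ge0$.

Our main result is the following. For any input (\ref{ope}), any $J$ analytic in ${\cal D}$, and any $R>0$ and $N\ge0$:
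\begin{enumerate}
\item[(a)] $J_{R,N}$ is analytic in ${\cal D}$ and obeys an unsubtracted dispersion relation. Its value and first $N$ derivatives at $Q^2=0$ are those of $J$.
\item[(b)] $J_{R,N}-J_{\OPE}=O(e^{-RQ})$ as $Q\to+\infty$. No logarithm or power correction is changed or added.
\item[(c)] As $N\to\infty$, $J_{R,N}\to J$ uniformly on compact subsets of ${\cal D}$, and $\limsup|J-J_{R,N}|^{1/N}\le|z|$.
\item[(d)] Among all $F\in H^2$ with properties (a) and (b), $J_{R,N}$ is the unique one of least norm. Every such $F$ satisfies, for $Q^2\ge0$, the sharp bound
\begin{equation}\label{L2}
|F-J_{R,N}|\le\big(\|F\|^2-\|J_{R,N}\|^2\big)^{1/2}\;
\frac{z^{N+1}e^{-Rw}}{\sqrt{2w}} .
\end{equation}
\end{enumerate}

To prove (a), we use the Laguerre transform
\begin{equation}\label{lag}
\int_0^\infty dr\,e^{-wr}\,e^{-\kappa r}L_k(2\kappa r)=\frac{z^k}{w+\kappa}.
\end{equation}
It shows that $J_{R,N}=\int_0^\infty dr\,e^{-wr}h_{R,N}(r)$, where
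\begin{equation}\label{hRN}
h_{R,N}(r)=h(r)\quad(r<R),\qquad
h_{R,N}(R+r)=e^{-\kappa r}\sum_{k\le N}c_kL_k(2\kappa r)\quad(r>0).
\end{equation}
This function lies in $L^1\cap L^2$. Hence $J_{R,N}$ belongs to $H^2$ and is continuous up to the cut. By the Riemann-Lebesgue lemma it tends to zero as $|w|\to\infty$ in the closed half-plane. Cauchy's formula then gives the unsubtracted dispersion relation. Finally,
\begin{equation}\label{rem}
J-J_{R,N}=\frac{e^{-Rw}}{w+\kappa}\Big[\Psi(z)-\sum_{k\le N}c_kz^k\Big],
\end{equation}
which is $O(z^{N+1})=O(Q^{2N+2})$ at the origin.

For (b), the bound on $h$ gives $|J_{\OPE}-T_R|\le Ce^{-R(w-c)}/(w-c)$ for real $w>c$. The second term of Eq.~(\ref{main}) is $O(e^{-Rw})$, and $w\ge Q$.

For (c), note that $T_R$ is entire in $w$, so $\Psi$ is analytic in $|z|<1$. Its Taylor series converges there, and the claim follows from Eq.~(\ref{rem}). No assumption on the size of $J$ on the cut is needed.

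For (d), the Paley-Wiener theorem gives $F=\int_0^\infty dr\,e^{-wr}g(r)$ with $\|F\|^2=\int g^2dr$. The integrals of $e^{-wr}g$ and $e^{-wr}h$ over $r>R$ are both $O(e^{-Rw})$. Property (b) therefore implies that
\[
\psi(w)=e^{Rw}\int_0^Rdr\,e^{-wr}\,[g(r)-h(r)]
\]
is bounded on the positive axis. It is entire of exponential type, and it is bounded for ${\rm Re}\,w\le0$. The Phragm\'en-Lindel\"of principle in the two right quadrants makes it bounded everywhere, hence constant. It vanishes as $w\to-\infty$, so $g=h$ almost everywhere on $(0,R)$.

Next expand $g(R+r)=\sum_kd_k\,e^{-\kappa r}L_k(2\kappa r)$. These functions form an orthogonal basis with squared norm $1/2\kappa$. By Eq.~(\ref{lag}), the conditions at $Q^2=0$ say that $d_k=c_k$ for $k\le N$. Consequently,
\[
\|F\|^2-\|J_{R,N}\|^2=\frac1{2\kappa}\sum_{k>N}d_k^2,\qquad
F-J_{R,N}=\frac{e^{-Rw}}{w+\kappa}\sum_{k>N}d_kz^k .
\]
The first identity proves minimality. Applying the Cauchy-Schwarz inequality to the second, with $1-z^2=4\kappa w/(w+\kappa)^2$, gives Eq.~(\ref{L2}). Equality holds for $d_k\propto z^k$, $k>N$. This completes the proof.

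A series in $Q^2$ whose radius can be as small as $0.08\,\GeV^2$ has thus been rearranged into one that converges at every spacelike momentum. The convergence is not uniform as $Q^2\to\infty$, where the accuracy at fixed $N$ is that of the OPE input.

\subsection{Error band for the physical moment}

Equation~(\ref{L2}) compares interpolations of the same OPE. The physical $J$ also contains omitted orders and twists, and its threshold pole is not square integrable. A second bound covers these cases.

Suppose that $J=\int_{\kappa^2}^\infty d\rho(s)/(s+Q^2)$, where $\rho$ has finite total variation and may have either sign. Then $J=\int_0^\infty dr\,e^{-wr}g(r)$, with
\begin{equation}
g(r)=\int d\rho(s)\,\frac{\sin\big(r\sqrt{s-\kappa^2}\,\big)}{\sqrt{s-\kappa^2}},\qquad
|g(r)|\le r\int|d\rho| .
\end{equation}
Let $\epsilon(r)$ be any envelope with $|g-h_{R,N}|\le\epsilon$ and $\int dr\,e^{-\kappa r}\epsilon<\infty$. The last inequality shows that one exists. Let $r_*$ divide this integral into equal halves.

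Both functions obey the GDH sum rule, so $\int dr\,e^{-\kappa r}(g-h_{R,N})=0$. With $v=w-\kappa\ge0$ we may therefore write
\[
J-J_{R,N}=\int_0^\infty dr\,e^{-\kappa r}(g-h_{R,N})\big(e^{-vr}-e^{-vr_*}\big).
\]
The last factor has the sign of $r_*-r$. Inserting the envelope and using the definition of $r_*$, we find
\begin{equation}\label{band}
|J-J_{R,N}|\le\int_0^{r_*}dr\,e^{-wr}\epsilon(r)-\int_{r_*}^\infty dr\,e^{-wr}\epsilon(r).
\end{equation}
Given only the envelope and the GDH value, this cannot be improved. The choice $g-h_{R,N}=\pm\epsilon(r)\,{\rm sgn}(r_*-r)$ respects both and saturates the bound at all $Q^2$ at once. The envelope itself is additional physical input, which we do not determine here.

\section{Higher-twist input}

The transform (\ref{h}) can be taken term by term. A pole $1/(Q^2+s)$ gives $\sinh(r\lambda_s)/\lambda_s$, with $\lambda_s=\sqrt{\kappa^2-s}$. Differentiation gives the twists, and superposition gives the APT functions ${\cal A}_k=\frac1\pi\int_0^\infty ds\,\rho_k(s)/(s+Q^2)$:
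\begin{align}
\frac1{Q^{2i}}&\;\to\;\frac1{(i-1)!}\Big(\frac{\partial}{\partial\kappa^2}\Big)^{i-1}
\frac{\sinh\kappa r}{\kappa},\\
\frac{{\cal A}_k(Q^2)}{Q^2}&\;\to\;\frac1\pi\int_0^\infty\frac{ds}{s}\,\rho_k(s)
\left[\frac{\sinh\kappa r}{\kappa}-\frac{\sinh r\lambda_s}{\lambda_s}\right].
\end{align}

For an illustration that can be checked on a calculator, we use a two-term input $\Gamma_1=A-B/Q^2$. We fix it by the value and slope at $1\,\GeV^2$ of the APT fit of Ref.~\cite{PST} to data with $Q^2\ge1\,\GeV^2$. The parameters are $a_3=1.267$, $a_8=0.585$, $a_0=0.37$, $\Lambda_{\rm eff}=0.18\,\GeV$, $\mu_4^{p-n}=-0.058M^2$ and $\mu_4^p=-0.063M^2$, and we neglect the evolution of $\mu_4$.

The effective one-loop formulas of that paper give $E_{NS}=0.850$ and $E_S=0.874$ at $1\,\GeV^2$. Their derivatives in $\ln Q^2$ are $0.031$ and $0.025$. Hence
\begin{equation}\label{AB}
(A,B)^{p-n}=(0.186,\;0.058\,\GeV^2),\qquad (A,B)^p=(0.144,\;0.060\,\GeV^2).
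\end{equation}
For this input,
\begin{equation}\label{elem}
\begin{gathered}
T_R=AU-B\,\frac{W-U}{2\kappa^2},\\
U=\frac R{2\kappa}\big[f_1(y_-)-f_1(y_+)\big],\qquad
W=\frac{R^2}2\big[f_2(y_-)+f_2(y_+)\big],
\end{gathered}
\end{equation}
where $y_\pm=R(w\pm\kappa)$, $f_1(y)=(1-e^{-y})/y$ and $f_2(y)=[f_1(y)-e^{-y}]/y$.

\section{All-$Q^2$ spin sum rules}

We consider two versions of the lowest approximation (\ref{N0}). All numbers below were evaluated by hand from Eqs.~(\ref{N0}), (\ref{AB}) and (\ref{elem}). No numerical fit was performed, and the input errors are not propagated.

Version I uses the threshold $\kappa=0.2784\,\GeV$ and $R=3\,\GeV^{-1}\simeq0.6$ fm. This round value of $R$ was selected by comparison with the Bjorken data. It gives $\Delta_R^{p-n}=-0.347\,\GeV^{-2}$ and $\Delta_R^p=-0.745\,\GeV^{-2}$.

Version II assumes vector dominance and sets $\kappa=m_\rho=0.775\,\GeV$. The proofs of (a) and (b) hold for any $\kappa$, and the cut still lies in the allowed region. We fix $R$ as the largest root of $\Delta_R=0$, which gives $11.28\,\GeV^{-1}$ for $p-n$ and $12.38\,\GeV^{-1}$ for the proton. No parameter is adjusted to the moments measured below $1\,\GeV^2$.

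\begin{table}[h]
\caption{Values of $10^3\,\Gamma_1$. The Bjorken data are the seven EG4/E97-110 points and the four highest EG4 points of Ref.~\cite{Deur}. The proton point is from Ref.~\cite{Ruth}. Statistical and systematic errors are added in quadrature. Entries in square brackets are the input (\ref{AB}).}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Target & $Q^2,\ \GeV^2$ & Data & Version I & Version II\\ \hline\hline
$p-n$ & 0.035 & $8.5\pm1.9$ & 3.7 & 3.5\\
 & 0.057 & $11.4\pm2.6$ & 6.9 & 6.8\\
 & 0.079 & $12.8\pm3.1$ & 10.5 & 10.6\\
 & 0.101 & $14.3\pm3.4$ & 14.2 & 14.8\\
 & 0.150 & $22.0\pm5.3$ & 22.6 & 25.0\\
 & 0.200 & $29.4\pm6.0$ & 31.0 & 35.6\\
 & 0.240 & $38.1\pm4.1$ & 37.4 & 43.9\\
 & 0.292 & $50.0\pm6.7$ & 45.3 & 54.1\\
 & 0.348 & $53.3\pm7.3$ & 53.1 & 64.3\\
 & 0.416 & $47.7\pm7.9$ & 61.9 & 75.4\\
 & 0.496 & $77.0\pm11.2$ & 71.2 & 86.8\\
 & 1 & $[128]$ & 111 & 129\\ \hline
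proton & 0.045 & $-17.1\pm2.5$ & $-12.4$ & $-13.6$\\
 & 1 & $[84]$ & 60 & 85\\ \hline
\end{tabular}
\end{center}
\end{table}

The results are listed in Table~\ref{tab}. On all 26 Bjorken points of Ref.~\cite{Deur}, ignoring correlations, version I has $\chi^2\simeq33$ and version II has $\chi^2\simeq49$. On the 22 points with $Q^2\le0.244\,\GeV^2$, version I has $\chi^2\simeq29$. The rounded quadratic $0.09\,Q^2+0.4\,Q^4$, by which Ref.~\cite{Deur} summarizes the model of Ref.~\cite{PST} in that range, has $\chi^2\simeq34$.

Version II places the zero of $\Gamma_1^p$ at $Q^2\simeq0.245\,\GeV^2$, compared with the observed sign change near $0.24\,\GeV^2$ \cite{Fersch}. It joins its OPE input at $1\,\GeV^2$ to about one percent. Version I places the zero at $0.30\,\GeV^2$ and approaches the OPE more slowly, which is a clear deficiency for the proton. The neutron curve follows by subtraction.

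The difference between the versions indicates the model dependence at $N=0$. Both lie below the two lowest Bjorken points in the table, where the data are known to exceed the GDH slope \cite{Deur}. We do not claim a smaller $\chi^2$ than the fitted form (\ref{gab}). The gain over that form is the mass gap, the freedom to prescribe the twists, and a convergent sequence of corrections.

\section{Conclusion}

We have constructed a representation of the generalized GDH integral, Eq.~(\ref{main}), that needs no matching point. Every truncation has the GDH value, a dispersion relation with a mass gap, and the complete OPE input, in either PT or APT. Any number of chiral coefficients can be included without changing the twists, and the sequence converges throughout the cut plane. Each truncation is the minimal-norm solution of its constraints. The remaining freedom is bounded sharply by Eqs.~(\ref{L2}) and (\ref{band}).

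The threshold $4m_\pi^2-m_\pi^4/M^2$ was established to all orders of pion-nucleon perturbation theory and is attained at one loop. The matching point of the polynomial method was shown to grow in proportion to the number of derivatives, so it does not define a boundary of perturbative QCD. A global fit of the twists and the first few $c_k$, with correlated experimental errors, remains to be done.

\begin{thebibliography}{99}
\bibitem{GDH} S.~B.~Gerasimov, Sov. J. Nucl. Phys. {\bf 2}, 430 (1966); S.~D.~Drell and A.~C.~Hearn, Phys. Rev. Lett. {\bf 16}, 908 (1966).
\bibitem{Fersch} R.~Fersch {\it et al.}, Phys. Rev. C {\bf 96}, 065208 (2017).
\bibitem{Deur} A.~Deur {\it et al.}, Phys. Lett. B {\bf 825}, 136878 (2022), arXiv:2107.08133.
\bibitem{Ruth} D.~Ruth {\it et al.}, arXiv:2607.05741.
\bibitem{PST} R.~S.~Pasechnik, J.~Soffer and O.~V.~Teryaev, Phys. Rev. D {\bf 82}, 076007 (2010), arXiv:1009.3355.
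\bibitem{ST} J.~Soffer and O.~V.~Teryaev, Phys. Rev. Lett. {\bf 70}, 3373 (1993); Phys. Rev. D {\bf 70}, 116004 (2004).
\bibitem{APT} D.~V.~Shirkov and I.~L.~Solovtsov, Phys. Rev. Lett. {\bf 79}, 1209 (1997).
\bibitem{ACKS} C.~Ayala, G.~Cveti\v{c}, A.~V.~Kotikov and B.~G.~Shaikhatdenov, Eur. Phys. J. C {\bf 78}, 1002 (2018).
\bibitem{Gab} I.~R.~Gabdrakhmanov {\it et al.}, Int. J. Mod. Phys. A {\bf 40}, 2450175 (2025), arXiv:2404.01873; arXiv:2612.08802.
\bibitem{PV} V.~Pascalutsa and M.~Vanderhaeghen, Phys. Rev. D {\bf 91}, 051503 (2015).
\bibitem{LFH} S.~J.~Brodsky, G.~F.~de~T\'eramond and A.~Deur, Phys. Rev. D {\bf 81}, 096010 (2010); G.~F.~de~T\'eramond {\it et al.}, arXiv:2403.16126.
\bibitem{AC} C.~Ayala and G.~Cveti\v{c}, arXiv:2410.00220.
\bibitem{BI} V.~D.~Burkert and B.~L.~Ioffe, Phys. Lett. B {\bf 296}, 223 (1992).
\bibitem{HP} R.~J.~Hill and G.~Paz, Phys. Rev. D {\bf 82}, 113005 (2010).
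\bibitem{CV} G.~Cveti\v{c} and C.~Valenzuela, Phys. Rev. D {\bf 77}, 074021 (2008).
\bibitem{Shifman} M.~A.~Shifman, arXiv:hep-ph/0009131.
\bibitem{Simon} B.~Simon, Ann. Math. {\bf 150}, 1029 (1999).
\bibitem{Wetzel} A.~Suri, Phys. Rev. D {\bf 4}, 570 (1971); W.~Wetzel, Nucl. Phys. B {\bf 139}, 170 (1978).
\bibitem{Nambu} Y.~Nambu, Nuovo Cim. {\bf 9}, 610 (1958).
\bibitem{Sym} K.~Symanzik, Prog. Theor. Phys. {\bf 20}, 690 (1958); N.~Nakanishi, {\it Graph Theory and Feynman Integrals} (Gordon and Breach, 1971).
\bibitem{JO} X.~Ji and J.~Osborne, J. Phys. G {\bf 27}, 127 (2001).
\bibitem{FF} L.~R.~Ford and D.~R.~Fulkerson, Canad. J. Math. {\bf 8}, 399 (1956).
\bibitem{Low} F.~E.~Low, Phys. Rev. {\bf 96}, 1428 (1954); M.~Gell-Mann and M.~L.~Goldberger, Phys. Rev. {\bf 96}, 1433 (1954).
\bibitem{Frazer} W.~R.~Frazer and J.~R.~Fulco, Phys. Rev. {\bf 117}, 1609 (1960); M.~L\"uscher, Commun. Math. Phys. {\bf 104}, 177 (1986).
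\bibitem{BC} H.~Burkhardt and W.~N.~Cottingham, Ann. Phys. (N.Y.) {\bf 56}, 453 (1970).
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl. Phys. B {\bf 147}, 385 (1979).
\bibitem{ChPT} V.~Bernard, E.~Epelbaum, H.~Krebs and U.-G.~Mei{\ss}ner, Phys. Rev. D {\bf 87}, 054032 (2013); J.~M.~Alarc\'on, F.~Hagelstein, V.~Lensky and V.~Pascalutsa, Phys. Rev. D {\bf 102}, 114026 (2020).
\end{thebibliography}

\end{document}
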